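\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\calclayout

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rst}{rst}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\sphere}{\widehat{\mathbb{C}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Congruence kernels of self-replicating groups}
\author{Claude}
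\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the congruence subgroup problem for finitely generated self-replicating groups of rooted tree automorphisms, without any branching hypothesis.
Such a group has a canonical quotient $\Gamma$ on which taking sections is injective.
We prove that the congruence kernel embeds in $\widehat{\Gamma}$ modulo a pronilpotent-by-abelian subgroup.
If the group is contracting, it follows that the congruence kernel is virtually prosolvable.
For the iterated monodromy group of a post-critically finite rational map, the kernel has at most one non-abelian composition factor, namely $\Alt(5)$.
Without contraction, the profinite completion of every finitely presented group is the congruence kernel of a weakly regular branch group generated by a finite automaton.
Consequently, the congruence subgroup property is undecidable for automaton groups.
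\end{abstract}

\maketitle

\section{Introduction}

A group $G$ of automorphisms of a locally finite rooted tree comes with a distinguished family of finite quotients, given by its actions on the levels.
Their inverse limit $\overline{G}$ is a quotient of the profinite completion $\widehat{G}$, and
$$C:=\ker(\widehat{G}\to\overline{G})$$
is the \emph{congruence kernel}.
As for arithmetic groups, the congruence subgroup problem is to determine $C$, and $G$ has the \emph{congruence subgroup property} (CSP) if $C=1$.

Most of what is known concerns branch groups.
The Grigorchuk group has the CSP \cite{Gri}, while Pervova's groups \cite{Per} and the iterated monodromy group of $z^2+i$ \cite{Radi} do not.
The main general result is due to Bartholdi, Siegenthaler and Zalesskii \cite{BSZ}: for a level-transitive self-similar regular branch group, $C$ is an extension of an abelian group by a group of finite exponent.

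Many self-similar groups of interest are not branch, the Basilica group being a basic example.
Garrido and Uria-Albizuri \cite{GU} extended the problem to weakly branch groups.
They introduced the $\C$-CSP for a pseudo-variety $\C$ of finite groups, and proved that the Basilica group and the GGS-groups with constant defining vector have it for the class of $p$-groups.
They observed that the method of \cite{BSZ} depends on rigid stabilizers having finite index.
They asked for other ways of finding the kernels between the various completions, and for further weakly regular branch groups with intermediate congruence properties.

We give a method that does not use rigid stabilizers.
It applies to every finitely generated self-replicating group $G$.
Let $M$ be the smallest normal subgroup of $G$ such that an element fixing a vertex lies in $M$ if and only if its section at that vertex does.
We call $\Gamma:=G/M$ the \emph{stable quotient} of $G$.
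The remaining terminology is recalled in Section \ref{sec:definitions}.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated self-replicating group with congruence kernel $C$ and stable quotient $\Gamma$.
Let $D$ be the kernel of the natural map $C\to\widehat{\Gamma}$.
Then $[C,D]$ is pronilpotent.
\end{theorem}

Thus $D$ is prosolvable, and every non-abelian composition factor of $C$ is seen in $\Gamma$.
The stable quotient is often easy to find.
For contracting groups it is always small.

\begin{theorem}\label{thm:contracting}
Let $G$ be a finitely generated contracting self-replicating group.
Then $\Gamma$ is virtually nilpotent, and $C$ has an open subgroup that is pronilpotent-by-nilpotent.
In particular, $C$ is virtually prosolvable, and only finitely many non-abelian simple groups occur as composition factors of finite quotients of $G$.
\end{theorem}

An example in Section \ref{sec:examples} shows that $C$ need not be virtually pronilpotent.
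For groups arising in complex dynamics we can say more.
Call a rational map \emph{special} if it is conjugate to $z^{\pm d}$, to a Chebyshev polynomial up to sign, or to a Latt\`es map.

\begin{theorem}\label{thm:rational}
Let $G=\IMG(f)$, where $f$ is a post-critically finite rational map of degree at least $2$.
\begin{enumerate}
\item If $f$ is not special, then $\Gamma$ is isomorphic to a finite subgroup of $\PSL_2(\mathbb{C})$.
If moreover $f$ is not a generalized Latt\`es map in the sense of \cite{Pak}, then $\Gamma=1$ and $C'$ is pronilpotent.
\item Either $C$ is prosolvable, or $C/D\cong\Alt(5)$.
\item The second alternative occurs for a map of degree $11$.
\end{enumerate}
\end{theorem}

Without contraction, neither these theorems nor that of \cite{BSZ} has an analogue, even for weakly regular branch groups given by finite automata.

\begin{theorem}\label{thm:universal}
For every finitely presented group $\Delta$ there is a finite automaton, computable from a finite presentation of $\Delta$, that generates a self-replicating weakly regular branch group $G$ with
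$$\Gamma\cong\Delta,\qquad \widehat{G}\cong\widehat{\Delta}\times\overline{G},\qquad C\cong\widehat{\Delta}.$$
For any pseudo-variety $\C$, the group $G$ has the $\C$-CSP if and only if $\Delta$ has no non-trivial quotient in $\C$.
\end{theorem}

\begin{corollary}\label{cor:undecidable}
No algorithm decides whether the group generated by a given finite automaton has the congruence subgroup property.
This remains true if the group is promised to be self-replicating and weakly regular branch.
\end{corollary}

Several ingredients are borrowed.
The commutator argument of Lemma \ref{lem:nilpotent} is standard for subdirect products (see \cite{BHMS}).
The growth estimate behind Theorem \ref{thm:contracting} is the classical one for expanding endomorphisms (see \cite{Gro} and \cite[\S 6.1]{Nek}).
The orbifold inequality used for Theorem \ref{thm:rational} appears in the work of Pakovich \cite{Pak}.
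The construction for Theorem \ref{thm:universal} combines the Rips construction \cite{Rips}, the affine automata of Brunner and Sidki \cite{BS}, and the directed automorphisms of P.~M.~Neumann \cite{Neu}.
Affine automata were used to prove undecidability by \v{S}uni\'c and Ventura \cite{SV}.
For the realisation of arbitrary groups as quotients of weakly branch groups, see Petschick \cite{Pet}.

Our method does not compute the pronilpotent part of $C$.
We do not know whether the congruence kernel of a contracting self-replicating group is always virtually solvable, or whether the CSP is decidable for such groups.

\section{Definitions and preliminaries}\label{sec:definitions}

\subsection*{Self-replicating groups}

Let $X$ be a set of $d\geq2$ letters and let $T$ be the tree of finite words over $X$.
Automorphisms act on the left.
The \emph{section} of $g\in\Aut T$ at a vertex $v$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that
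$$(gh)|_v=g|_{h(v)}\,h|_v.$$
We write $v*g$ for the automorphism that acts as $g$ on the subtree at $v$ and trivially elsewhere.
For $G\leq\Aut T$, the stabilizers of the vertex $v$ and of the level $X^n$ are denoted by $\st_G(v)$ and $\st_G(n)$.

The group $G$ is \emph{self-similar} if it contains the sections of its elements.
In that case $\varphi_v(g):=g|_v$ defines a homomorphism $\st_G(v)\to G$, and we put
$$L_v:=\ker\varphi_v.$$
Note that $L_v\leq L_{vw}$ and $gL_vg^{-1}=L_{g(v)}$.
A self-similar group is \emph{self-replicating} if it is transitive on $X$ and $\varphi_x$ is onto for one, and hence every, $x\in X$.
By induction, it is then transitive on every level and every $\varphi_v$ is onto.

A self-similar group is \emph{contracting} if it has a finite subset $\Nuc$ such that, for each $g$, we have $g|_v\in\Nuc$ for all sufficiently long $v$.
An automorphism is \emph{finite-state} if it has finitely many sections.
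A \emph{finite automaton} is a finite set of automorphisms closed under sections, specified by their sections and their action on $X$.

\subsection*{Weakly branch groups}

A level-transitive group $G$ is \emph{weakly regular branch} over a subgroup $K\neq1$ if $x*K\leq K$ for all $x\in X$.
The rigid stabilizer $\rst_G(n)$ is generated by the elements of $G$ that are supported on the subtree at a single vertex of level $n$.
We shall use the following fact, which comes from the proof of \cite[Theorem 4]{Gri} and is also proved in \cite[Section 2]{GU}.

\begin{lemma}\label{lem:rist}
If $G\leq\Aut T$ is level-transitive, then every non-trivial normal subgroup of $G$ contains $\rst_G(n)'$ for some $n$.
\end{lemma}

\subsection*{The congruence kernel}

Subgroups of profinite groups, including commutator subgroups, are taken to be closed.
A homomorphism $\pi$ from $G$ to a finite group extends to $\widehat{G}$, and we denote the extension by the same letter.
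The group $C$ is the intersection of the closures of the $\st_G(n)$ in $\widehat{G}$.
By compactness,
\begin{equation}\label{eq:imageC}
\pi(C)=\pi(\st_G(n))\quad\text{for all large } n.
\end{equation}

A \emph{pseudo-variety} is a class $\C$ of finite groups closed under subgroups, quotients and finite direct products.
Following \cite{GU}, the group $G$ has the \emph{$\C$-CSP} if every $N\unlhd G$ with $G/N\in\C$ contains a level stabilizer.
When $\C$ is the class of finite $p$-groups, this is called the \emph{$p$-CSP}.

\subsection*{The stable quotient}

\begin{definition}
Let $G$ be self-replicating.
A normal subgroup $N$ of $G$ is \emph{stable} if
$$g\in N\iff g|_x\in N\qquad\text{for all } x\in X \text{ and } g\in\st_G(x).$$
The intersection $M$ of all stable subgroups is stable, and $\Gamma:=G/M$ is the \emph{stable quotient} of $G$.
\end{definition}

It is enough to check the condition for one letter.
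Indeed, for $g\in\st_G(x)$ and $h\in G$, the section of $hgh^{-1}$ at $h(x)$ is conjugate to $g|_x$.
By induction on length, a stable subgroup satisfies the same condition at every vertex.
In particular, $M$ contains every $L_v$.

\section{The structure of the congruence kernel}\label{sec:structure}

Throughout this section, $G$ is finitely generated and self-replicating.
We show that, in a finite quotient of $G$, the subgroups $L_v$ are large unless a stable subgroup prevents it.

\begin{lemma}\label{lem:key}
Let $\pi$ be a homomorphism from $G$ to a finite group.
There are an integer $n$ and a stable subgroup $N$ of finite index in $G$ such that
$$\pi(N\cap\st_G(n))\leq\pi(L_v)\qquad\text{for every } v\in X^n.$$
\end{lemma}

\begin{proof}
Fix $x\in X$ and put $v_k:=x^k$.
The groups $\pi(\st_G(v_k))$ decrease with $k$ and the groups $\pi(L_{v_k})$ increase.
So there is $k_0$ such that, for $k\geq k_0$, they are equal to fixed groups $U$ and $V$ respectively, with $V\unlhd U$.
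Since $\varphi_{v_k}$ is onto with kernel $L_{v_k}$, the rule
$$\theta_k(g|_{v_k}):=\pi(g)V\qquad(g\in\st_G(v_k))$$
defines a homomorphism $\theta_k\colon G\to U/V$ for each $k\geq k_0$.

Given $h\in\st_G(x)$, choose $g\in\st_G(v_k)$ with $g|_{v_k}=h$.
Then $g$ fixes $v_{k+1}$ and has section $h|_x$ there.
Hence
\begin{equation}\label{eq:theta}
\theta_{k+1}(h|_x)=\theta_k(h)\qquad\text{for all } h\in\st_G(x).
\end{equation}
As $G$ is finitely generated, there are only finitely many homomorphisms $G\to U/V$.
So $\theta_{n+r}=\theta_n$ for some $n\geq k_0$ and $r\geq1$.
The normal subgroup
$$N:=\bigcap_{k=n}^{n+r-1}\ker\theta_k=\bigcap_{k=n+1}^{n+r}\ker\theta_k$$
has finite index, and it is stable by \eqref{eq:theta}.

Let $g\in N\cap\st_G(n)$.
By stability, $g|_{v_n}\in N\leq\ker\theta_n$, which says that $\pi(g)\in V=\pi(L_{v_n})$.
This is the claim for $v=v_n$.
The other vertices follow by conjugation, because $N\cap\st_G(n)$ is normal and $G$ is transitive on $X^n$.
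\end{proof}

On the other hand, the subgroups $L_v$ of a given level intersect trivially, and this leaves a trace in every quotient.

\begin{lemma}\label{lem:nilpotent}
For every homomorphism $\pi$ defined on $G$ and every $n$, the group
$$J_n:=\bigcap_{v\in X^n}\pi\bigl(L_v\cap\st_G(n)\bigr)$$
is nilpotent.
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_k$ be the subgroups $L_v\cap\st_G(n)$, where $k=d^n$.
Each is normal in $\st_G(n)$, so the iterated commutator $[R_1,\dots,R_k]$ lies in $R_1\cap\dots\cap R_k=1$.
Therefore $\gamma_k(J_n)\leq\pi([R_1,\dots,R_k])=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi$ be a homomorphism from $G$ to a finite group.
We must show that $[\pi(C),\pi(D)]$ is nilpotent.
Take $n$ and $N$ as in Lemma \ref{lem:key}.

The map $G\to G/N$ factors through $\Gamma$, so $D$ lies in the closure of $N$.
It also lies in the closure of $\st_G(n)$.
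Both subgroups have finite index, so $D$ lies in the closure of their intersection.
Thus $\pi(D)\leq\pi(L_v)$ for every $v\in X^n$.

The group $\st_G(n)$ is normal in $G$ and normalizes $L_v$.
Hence
$$[\pi(C),\pi(D)]\leq\pi\bigl([\st_G(n),L_v]\bigr)\leq\pi\bigl(L_v\cap\st_G(n)\bigr)$$
for every $v\in X^n$, and Lemma \ref{lem:nilpotent} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contracting}]
Choose a finite symmetric generating set $S$ of $G$ containing $\Nuc$ and $1$.
Choose $n$ such that all sections at level $n$ of elements of $S^2$ lie in $\Nuc$, and fix $v\in X^n$.
The product rule for sections shows that $g|_v\in S^r$ whenever $g\in S^{2r}$.

The pair $(g(v),\,g|_vM)$ determines the coset $gM$.
Indeed, if $g$ and $h$ give the same pair, then $h^{-1}g$ fixes $v$ and has section $(h|_v)^{-1}g|_v\in M$ there, so $h^{-1}g\in M$.
Consequently the growth function $\beta$ of $\Gamma$ with respect to $S$ satisfies
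$$\beta(2r)\leq d^n\beta(r).$$
So $\Gamma$ has polynomial growth.
By Gromov's theorem \cite{Gro}, it has a normal nilpotent subgroup $\Gamma_0$ of finite index, say of class $c$.

Let $C_0$ be the preimage in $C$ of the closure of $\Gamma_0$ in $\widehat{\Gamma}$.
Then $C_0$ is open and normal in $C$, and $\gamma_{c+1}(C_0)\leq D$.
Hence $\gamma_{c+2}(C_0)\leq[C,D]$ is pronilpotent by Theorem \ref{thm:main}.

Finally, each $\st_G(k)/\st_G(k+1)$ embeds in a direct power of $\Sym(X)$.
So a non-abelian composition factor of a finite quotient of $G$ either has order at most $d!$ or is a composition factor of the finite group $C/C_0$.
\end{proof}

We record two consequences for the completions considered in \cite{GU}.
The first reduces the CSP to one prime at a time.

\begin{corollary}
Suppose that $\Gamma$ is solvable.
Then $G$ has the CSP if and only if $\st_G(n)$ has the $p$-CSP for every $n$ and every prime $p$.
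\end{corollary}

\begin{proof}
The condition is clearly necessary.
If $C\neq1$, choose a finite quotient $\pi$ with $\pi(C)\neq1$.
By Theorem \ref{thm:main}, $\pi(C)$ is solvable, so it maps onto a cyclic group of prime order $p$.
By \eqref{eq:imageC}, for large $n$ we obtain a homomorphism from $\st_G(n)$ onto this cyclic group that is non-trivial on every deeper level stabilizer.
\end{proof}

The second describes the kernel of the map from $\widehat{G}$ to the pro-$p$ completion $\widehat{G}_p$.

\begin{corollary}\label{cor:prop}
Suppose that $\Gamma$ and all the quotients $G/\st_G(n)$ are finite $p$-groups.
Then $\ker(\widehat{G}\to\widehat{G}_p)$ is pronilpotent of order prime to $p$.
\end{corollary}

\begin{proof}
Let $\pi\colon G\to Q$ be a finite quotient, and take $n$ and $N$ as in Lemma \ref{lem:key}.
Let $q\in Q$ have order prime to $p$.
Since $G/(N\cap\st_G(n))$ is a $p$-group, $q$ lies in $\pi(N\cap\st_G(n))$, and hence in $\pi(L_v)$ for every $v\in X^n$.
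Since $L_v/(L_v\cap\st_G(n))$ is a $p$-group, it follows that $q\in J_n$.
As $J_n$ is nilpotent, the elements of $Q$ of order prime to $p$ form a nilpotent normal subgroup, and its index is a power of $p$.
Now pass to the inverse limit.
\end{proof}

\section{Examples: contracting groups and their relatives}\label{sec:examples}

\subsection{Example: the Basilica group and the GGS-groups with constant vector}

These are the self-replicating groups treated in \cite{GU}.
The Basilica group is generated by $a=(1,b)$ and $b=(1,a)\varepsilon$.
The element $a$ fixes the first level and has a trivial section, so $a\in M$.
Its other section is $b$, so $\Gamma=1$.

The GGS-group is generated by a rooted $p$-cycle $a$ and by $b=(a,\dots,a,b)$, where $p$ is an odd prime.
The element $b^{-1}aba^{-1}$ fixes the first level.
One of its sections is trivial and another is $b^{-1}a$.
So $b^{-1}a\in M$, and $|\Gamma|$ divides $p$.

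Both groups have the $p$-CSP by \cite{GU}, with $p=2$ in the first case, so $\widehat{G}_p=\overline{G}$.
By Corollary \ref{cor:prop}, the congruence kernel is a direct product of pro-$\ell$ groups over the primes $\ell\neq p$.

\subsection{Example: a lamplighter group}

We show that the nilpotent layer in Theorem \ref{thm:contracting} cannot be omitted.
Let $X=\{0,1\}^2$, and regard a point of the boundary of $T$ as a pair $(x,y)$ of binary sequences.
Let $a$ add $1$ to the $2$-adic integer $x$.
Let $b$ change the digit of $y$ in the position of the first $1$ of $x$, and put $G:=\langle a,b\rangle$.

The involutions $b_k:=a^kba^{-k}$ commute.
They are independent, as one sees by taking $x$ close to $k$.
So $G\cong C_2\wr\Z$.
At a letter $(i,j)$, the section of $a^k$ is $a^{\lfloor(k+i)/2\rfloor}$.
The section of $b_k$ is $b_{(k-i)/2}$ if $k\equiv i\pmod 2$, and is trivial otherwise.
It follows that $G$ is contracting and self-replicating.
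It acts on $X$ as a $2$-group, so $\overline{G}$ is a pro-$2$ group.

Let $C_0$ be an open normal subgroup of $C$, and let $\ell$ be an odd prime not dividing its index.
The image of $C_0$ in the quotient $C_2\wr C_\ell$ of $G$ contains all elements of order $\ell$, and these generate a non-nilpotent group.
Hence $C$ is not virtually pronilpotent.

\subsection{Example: iterated monodromy groups of rational maps}

Let $f$ be a post-critically finite rational map of degree $d\geq2$, with post-critical set $P$.
We recall the standard action of $\pi_1(\sphere\setminus P,t)$ on $T$ from \cite[\S 5.2]{Nek}.
One takes $X=f^{-1}(t)$ and chooses a path from $t$ to each $x\in X$.
A loop acts on $X$ by monodromy.
Its section at $x$ is its lift starting at $x$, closed up by the chosen paths.

The image of this action is $G=\IMG(f)$.
It is self-replicating, because $\sphere\setminus f^{-1}(P)$ is connected and its inclusion in $\sphere\setminus P$ is surjective on fundamental groups.

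\begin{proof}[Proof of Theorem \ref{thm:rational}(1) and (2)]
For $p\in\sphere$, let $g_p\in G$ be the image of a small loop around $p$.
It is defined up to conjugacy, and is trivial if $p\notin P$.
Let $e(p)\in\{1,2,\dots,\infty\}$ be the order of $g_pM$ in $\Gamma$.
The group $\Gamma$ is generated by suitable conjugates of the $g_pM$, whose product is $1$.
So it is a quotient of the fundamental group of the orbifold $(\sphere,e)$.
This orbifold has Euler characteristic
$$\chi:=2-\sum_p u(p),\qquad\text{where } u(p):=1-\frac{1}{e(p)}.$$

Suppose that $f(q)=p$ with local degree $k$.
Then $g_p^k$ fixes a letter at which its section is conjugate to $g_q$.
As $M$ is stable, $g_p^{kj}\in M$ if and only if $g_q^j\in M$.
Therefore
\begin{equation}\label{eq:minimal}
e(q)=\frac{e(p)}{\gcd(e(p),k)},
\end{equation}
where both sides are infinite if $e(p)=\infty$.
In particular $e(p)\leq k\,e(q)$, so that
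$$u(q)\geq k\,u(p)-(k-1).$$
Summing over all $q$ and using the Riemann--Hurwitz formula, we obtain
$$2-\chi\geq d(2-\chi)-(2d-2),$$
that is, $\chi\geq0$.

If $\chi=0$, then $e(p)=k\,e(q)$ for every $q$.
So $f$ is a self-covering of a Euclidean orbifold, and the rational maps with this property are the special ones \cite[\S 4]{Mil}.
The fundamental group of such an orbifold is abelian-by-cyclic, so $\Gamma$ is solvable.

If $\chi>0$, then at most three points have $e(p)>1$.
If there are at most two, then $\Gamma$ is finite cyclic.
If there are three, then $\Gamma$ is a quotient of a spherical triangle group.
In either case $\Gamma$ is cyclic, dihedral, $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$.
If $\Gamma\neq1$, then $e$ is not identically $1$, and the existence of such a function satisfying \eqref{eq:minimal} is the definition of a generalized Latt\`es map \cite{Pak}.

Both statements now follow from Theorem \ref{thm:main}, since $D$ is prosolvable and $C/D$ is isomorphic to a normal subgroup of $\widehat{\Gamma}$.
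\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}(3)]
Let $I\cong\Alt(5)$ be the rotation group of the icosahedron.
Doyle and McMullen \cite{DM} describe a rational map $F$ of degree $11$ that commutes with $I$ and whose critical points are the twenty face centres, all simple.
Let $\eta\colon\sphere\to\sphere/I\cong\sphere$ be the quotient map.
It has three branch values $p_2,p_3,p_5$, indexed by the orders of the stabilizers.
Define $f$ by $f\eta=\eta F$.

The local degree of $f$ at $\eta(z)$ is $(\deg_zF)\,|I_{F(z)}|/|I_z|$, and $I_z\leq I_{F(z)}$.
Hence $f$ fixes each $p_j$, and $P=\{p_2,p_3,p_5\}$.
Loops $\gamma_2,\gamma_3,\gamma_5$ around these points act on $X$ with cycle types
$$(1,2,2,2,2,2),\qquad(2,3,3,3),\qquad(1,5,5).$$

The orbifold fundamental group of $f$ is $\Pi=\langle\gamma_2\rangle*\langle\gamma_5\rangle\cong C_2*C_5$.
Sections are well defined on $\Pi$.
They satisfy the contraction condition for some finite set $\Nuc\subseteq\Pi$, because $f$ is expanding; see \cite[Theorem A]{BD}.
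The Galois covering $\eta$ gives an epimorphism $\mu\colon\Pi\to I$.
If $\gamma\in\Pi$ fixes $x\in X$, then
\begin{equation}\label{eq:mu}
\mu(\gamma)=1\iff\mu(\gamma|_x)=1.
\end{equation}
To see this, lift $\gamma$ by $f$ to a loop at $x$, and then by $\eta$ to a path from $z$ to $iz$, where $i\in I$.
The image of this path under $F$ is an $\eta$-lift of $\gamma$ from $F(z)$ to $iF(z)$.
Each of the two paths is closed exactly when $i=1$.

We claim that $\mu$ factors through $G$.
Let $\gamma\in\Pi$ act trivially on $T$.
Its sections along a ray $xx\cdots$ eventually lie in $\Nuc$, so one of them, say $\delta$, satisfies $\delta|_v=\delta$ for a non-empty word $v$.
Then $\delta^j|_v=\delta^j$ for all $j$, so all powers of $\delta$ lie in $\Nuc$.
Thus $\delta$ has finite order, and is conjugate to a power of $\gamma_2$ or $\gamma_5$.
As $\delta$ acts trivially on $X$, the cycle types above force $\delta=1$.
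By \eqref{eq:mu}, $\mu(\gamma)=1$, as claimed.

The action of $G$ on $X$ is transitive of prime degree and contains the transposition $\gamma_3^3$, so it is that of $\Sym(11)$.
By self-replication, $\st_G(n)$ acts on the children of each vertex of level $n$ as a normal subgroup of $\Sym(11)$.
So $\st_G(n)/\st_G(n+1)$ is a subdirect product of such normal subgroups, and $\Alt(5)$ is not a composition factor of any $G/\st_G(n)$.
Hence $\mu(\st_G(n))=I$ for all $n$, and $\mu(C)=I$ by \eqref{eq:imageC}.
So $C$ is not prosolvable.
\end{proof}

\section{Examples: prescribed congruence kernels}\label{sec:universal}

Fix a finitely presented group $\Delta=\langle s_1,\dots,s_r\mid w_1,\dots,w_l\rangle$.
We shall build a group of piecewise affine transformations of $\Z_2^m$, where $\Z_2$ is the ring of $2$-adic integers.
The linear parts of the pieces of any one element will all represent the same element of $\Delta$.

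\subsection{An affine cover of $\Delta$}

\begin{lemma}\label{lem:rips}
There are a finitely generated group $H\leq\GL_n(\Z)$, for some $n$, and an epimorphism $H\to\Delta$ whose kernel $R$ is finitely generated and perfect.
Generating matrices for $H$ and for $R$ can be computed from the presentation of $\Delta$.
\end{lemma}

\begin{proof}
We use a variant of the Rips construction \cite{Rips}.
Let $H$ have generators $s_1,\dots,s_r,a,b$ and relators
$$w_ju,\qquad s_i^{\epsilon}as_i^{-\epsilon}u,\qquad s_i^{\epsilon}bs_i^{-\epsilon}u,\qquad au,\qquad bu\qquad(\epsilon=\pm1).$$
Here $u$ stands, in the $k$th relator, for the word
$$u_k:=\prod_{j=kJ+1}^{kJ+J}ab^ja^{-1}b^{-j}.$$
A subword of the form $a^{\pm1}b^ja^{\mp1}$ determines its position among the words $u_k^{\pm1}$.
So, as $J\to\infty$, pieces have length $O(J)$, while each relator has length at least $J^2$.
Take $J$ large enough for the condition $C'(1/6)$ to hold.
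The subgroup $R:=\langle a,b\rangle$ is normal and $H/R\cong\Delta$.
The last two relators show that $R$ is perfect.

The group $H$ is hyperbolic, and acts properly and cocompactly on a CAT(0) cube complex by Wise \cite{Wise}.
By Agol's theorem \cite{Agol}, it has a subgroup $H_0$ of finite index that is the fundamental group of a compact non-positively curved special cube complex.
Haglund and Wise \cite{HW} embed such a fundamental group in a right-angled Artin group, and thereby in a group of integer matrices.
Inducing this representation from $H_0$ to $H$ gives the required embedding.

To find it, enumerate the subgroups of finite index in $H$, the finite non-positively curved special cube complexes, and the isomorphisms between the resulting finite presentations.
This search terminates by the previous paragraph, and the remaining steps are explicit.
\end{proof}

Put $m:=3n$.
The group $H_1:=H\times\SL_3(\Z)$ acts faithfully on $\Z^m=\Z^n\otimes\Z^3$.
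Define
$$B:=\Z^m\rtimes H_1,\qquad B_0:=\Z^m\rtimes\bigl(R\times\SL_3(\Z)\bigr).$$
There is an evident epimorphism $\lambda\colon B\to\Delta$ with kernel $B_0$.
The group $B_0$ is finitely generated.
It is perfect, because $R$ and $\SL_3(\Z)$ are perfect and $[\Z^m,\SL_3(\Z)]=\Z^m$.

Let $X:=\{0,1\}^m$, and identify the boundary of $T$ with $\Z_2^m$ by $x_0x_1\cdots\mapsto\sum_i2^ix_i$.
As in \cite{BS}, the affine action of $B$ on $\Z_2^m$ is then a faithful action on $T$.
The element $z\mapsto Ez+t$ sends $x\in X$ to $y\in X$ with section $z\mapsto Ez+t'$, where
$$Ex+t=y+2t'.$$
It follows that $B$ and $B_0$ are self-similar and that $B$ is self-replicating.
All their elements are finite-state, because $\|t'\|\leq(\|t\|+\|E\|+1)/2$ in the supremum norm.
They permute $X$ evenly, since the affine group of $\F_2^m$ is perfect for $m\geq3$.

\subsection{The group $G$}

Let $A:=\Alt(X)$ act on $T$ by changing the first letter only.
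The group $S:=\langle A,B_0\rangle$ is finitely generated, perfect and self-similar.
Fix a letter $e\neq0$.
For $s\in S$, let $\tilde{s}$ be the automorphism that fixes the first level and has sections
$$\tilde{s}|_0=\tilde{s},\qquad\tilde{s}|_e=s,\qquad\tilde{s}|_x=1\quad(x\neq0,e).$$
The map $s\mapsto\tilde{s}$ is a homomorphism, with image $\widetilde{S}$, say.
Define
$$K_0:=\langle S,\widetilde{S}\rangle,\qquad G:=\langle B,K_0\rangle,$$
and let $K$ be the normal closure of $K_0$ in $G$.
The group $K$ is perfect, being generated by perfect subgroups.

Take finite generating sets of $B$ and $S$, add the elements $\tilde{s}$ for the generators $s$ of $S$, and close the resulting set under sections.
This gives a finite automaton generating $G$, which is computable from the presentation of $\Delta$ by Lemma \ref{lem:rips}.
Every element of $G$ permutes $X$ evenly.

\begin{lemma}\label{lem:branching}
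The group $G$ is self-replicating and weakly regular branch over $K$.
\end{lemma}

\begin{proof}
Choose $\sigma\in A$ that fixes $e$ and moves $0$.
For $s,s'\in S$, the elements $\sigma\tilde{s}\sigma^{-1}$ and $\tilde{s}'$ fix the first level, and $e$ is the only letter at which both can have a non-trivial section.
Their commutator is therefore $e*[s,s']$.
Since $S$ is perfect, $e*S\leq K_0$.
It follows that $0*\tilde{s}=\tilde{s}\,(e*s)^{-1}$ lies in $K_0$ as well.
Conjugating by $A$ gives $x*K_0\leq K_0$ for all $x\in X$.

The image of $\varphi_x$ thus contains $K_0$.
It also contains $B$, so $G$ is self-replicating.
Given $g\in G$, choose $h\in\st_G(x)$ with $h|_x=g$.
For $k\in K_0$ we have
$$x*(gkg^{-1})=h(x*k)h^{-1}\in K.$$
Hence $x*K\leq K$.
\end{proof}

\begin{lemma}\label{lem:label}
The map $\lambda$ extends to a homomorphism $G\to\Delta$ with kernel $K$.
It satisfies $\lambda(g|_v)=\lambda(g)$ for all $g\in G$ and all vertices $v$.
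\end{lemma}

\begin{proof}
Say that $g\in\Aut T$ has \emph{label} $\delta\in\Delta$ if, near each point of some dense open subset of $\Z_2^m$, it coincides with a map $z\mapsto Ez+t$, where $t\in\Q^m$, $E\in H_1$ and $\lambda(E)=\delta$.
An affine map is determined by its restriction to a non-empty open set, so the label is unique when it exists.
The automorphisms that have a label form a group, on which the label is a homomorphism.

The subtree at a vertex $v$ is identified with $T$ by a map of the form $z\mapsto2^{|v|}z+t_v$.
Composing with such maps and their inverses does not change linear parts, so $g|_v$ has the same label as $g$.

An element $b\in B$ has label $\lambda(b)$.
The elements of $A$ are locally translations, so every element of $S$ has trivial label.
The complement of the point $0\in\Z_2^m$ is a disjoint union of cylinders, on each of which $\tilde{s}$ acts as a copy of $s$ or as the identity.
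So $\tilde{s}$ has trivial label too.

The label therefore extends $\lambda$ to $G$ and is trivial on $K$.
Since $G=BK$ and $B_0\leq K$, its kernel is exactly $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Put $K_k:=\prod_{v\in X^k}v*K$.
By Lemmas \ref{lem:branching} and \ref{lem:label},
$$K\cap\st_G(k)=K_k.$$
Let $W_k$ be the $k$-fold iterated wreath product of $A$, acting on $X^k$.
The group $G$ acts on $X^k$ through $W_k$.
Its subgroup $K$ already induces all of $W_k$, because it contains $v*A$ for every $v$.
Hence $\lambda$ and the action on $X^k$ give an isomorphism
\begin{equation}\label{eq:product}
G/K_k\cong\Delta\times W_k,
\end{equation}
and these isomorphisms are compatible as $k$ varies.

Since $K$ is perfect, $K_k\leq\rst_G(k)'$.
By Lemma \ref{lem:rist}, every non-trivial normal subgroup of $G$ contains some $K_k$.
This applies to all normal subgroups of finite index, as $G$ is infinite.
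Therefore
$$\widehat{G}\cong\varprojlim_k\,(\widehat{\Delta}\times W_k)=\widehat{\Delta}\times\overline{G},$$
and the congruence kernel is the first factor.

The subgroup $K$ is stable by Lemma \ref{lem:label}, so $M\leq K$.
Conversely, $e*K\leq L_0\leq M$, and stability at the letter $e$ gives $K\leq M$.
So $\Gamma\cong\Delta$.

Finally, let $\C$ be a pseudo-variety.
By \eqref{eq:product}, every level stabilizer maps onto $\Delta$.
So if $\Delta$ has a non-trivial quotient in $\C$, then $G$ does not have the $\C$-CSP.
Suppose that it has none, and let $Q\in\C$ be a quotient of $G$.
Then $Q$ is a quotient of some $\Delta\times W_k$.
The image of $\Delta$ in $Q$ lies in $\C$ and is thus trivial, so $\st_G(k)$ maps trivially to $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
Bridson and Wilton \cite{BW} proved that no algorithm decides, given a finite presentation of a group $\Delta$, whether $\widehat{\Delta}=1$.
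By Theorem \ref{thm:universal}, from such a presentation one can compute an automaton whose group is self-replicating and weakly regular branch, and has the CSP if and only if $\widehat{\Delta}=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{BD}
L.~Bartholdi and D.~Dudko, \emph{Algorithmic aspects of branched coverings IV/V. Expanding maps}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7679--7714.

\bibitem{BSZ}
L.~Bartholdi, O.~Siegenthaler and P.~Zalesskii, \emph{The congruence subgroup problem for branch groups}, Israel J. Math. \textbf{187} (2012), 419--450.

\bibitem{BHMS}
M.~R.~Bridson, J.~Howie, C.~F.~Miller III and H.~Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

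\bibitem{BW}
M.~R.~Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem{BS}
A.~M.~Brunner and S.~Sidki, \emph{The generation of $\GL(n,\Z)$ by finite state automata}, Internat. J. Algebra Comput. \textbf{8} (1998), 127--139.

\bibitem{DM}
P.~Doyle and C.~McMullen, \emph{Solving the quintic by iteration}, Acta Math. \textbf{163} (1989), 151--180.

\bibitem{GU}
A.~Garrido and J.~Uria-Albizuri, \emph{Pro-$\C$ congruence properties for groups of rooted tree automorphisms}, Arch. Math. (Basel) \textbf{112} (2019), 123--137.

\bibitem{Gri}
R.~I.~Grigorchuk, \emph{Just infinite branch groups}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000, 121--179.

\bibitem{Gro}
M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

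\bibitem{HW}
F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Mil}
J.~Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem{Nek}
V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{Neu}
P.~M.~Neumann, \emph{Some questions of Edjvet and Pride about infinite groups}, Illinois J. Math. \textbf{30} (1986), 301--316.

\bibitem{Pak}
F.~Pakovich, \emph{On generalized Latt\`es maps}, J. Anal. Math. \textbf{142} (2020), 1--39.

\bibitem{Per}
E.~Pervova, \emph{Profinite completions of some groups acting on trees}, J. Algebra \textbf{310} (2007), 858--879.

\bibitem{Pet}
J.~M.~Petschick, \emph{Only their cardinality can prevent groups from being quotients of weakly branch groups}, arXiv:2610.21727.

\bibitem{Radi}
S.~Radi, \emph{A just-infinite iterated monodromy group without the congruence subgroup property}, arXiv:2505.19649.

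\bibitem{Rips}
E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{SV}
Z.~\v{S}uni\'c and E.~Ventura, \emph{The conjugacy problem in automaton groups is not solvable}, J. Algebra \textbf{364} (2012), 148--154.

\bibitem{Wise}
D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. \textbf{14} (2004), 150--214.

\end{thebibliography}

\end{document}
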